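\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_{\rm m}}
\newcommand{\kbar}{{\bar k}}
\newcommand{\ssc}{{\rm sc}}
\newcommand{\sss}{{\rm ss}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\crr}{{\rm cr}}
\newcommand{\inn}{{\rm inn}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\vk}{\varkappa}

\begin{document}

\title[Quasi-connected reductive groups: short proofs]
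{Galois cohomology of quasi-connected reductive groups\\ via tori and pinnings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borovoi and Kang showed that the first Galois cohomology set of a quasi-connected reductive group
over a non-archimedean local field, or over a global field without real places,
is an abelian group, functorially for principal homomorphisms.
We give a short proof, in which
(1) the group law comes from a principal quasi-torus, with no use of a braiding;
(2) a pinning reduces the surjectivity of the crossing map to quasi-split adjoint groups,
with no use of non-abelian $H^2$;
and (3) the $t$-extensions are explicit semidirect products.
Their hypothesis that the center of the simply connected cover be \'etale is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, an algebraic closure $\kbar$, and the separable closure $k_s\subseteq\kbar$,
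with Galois group $\Gamma$.
A smooth affine $k$-group $G$ is called {\em reductive} if $G^0$ is reductive, so $G$ may be disconnected.
Centers, centralizers and preimages are taken scheme-theoretically.
This note gives short proofs of the main results of Borovoi and Kang \cite{BK}.

\subsection*{The crossing map}
For a reductive $k$-group $G$, let $G^\ssc$ be the universal covering of $G^\sss=[G^0,G^0]$.
The natural homomorphism $\rho\colon G^\ssc\to G$ is a crossed module.
Its first Galois hyper-cohomology set $H^1_\crr(k,G)$, recalled in Section \ref{s:cocycles},
is the target of the {\em crossing map}
\[\crr^1\colon H^1(k,G)\to H^1_\crr(k,G).\]

\begin{theorem}\label{t:crossing}
Let $G$ be any reductive group over a local or global field $k$.
\begin{enumerate}
\item[\rm(i)] The map $\crr^1$ is surjective.
\item[\rm(ii)] It is bijective if $k$ is a non-archimedean local field or a global field without real places.
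\end{enumerate}
\end{theorem}

For $Z(G^\ssc)$ \'etale this is \cite[Theorem 1.1]{BK}.
That hypothesis excludes, for instance, ${\rm PGL}_p$ in characteristic $p$;
it is observed in \cite[Remark 5.6]{BK} that theorems of Douai remove it from the step involving $H^2$.
Earlier cases are due to Borovoi \cite{Bor98} (connected groups, characteristic $0$),
Labesse \cite[Proposition 1.6.7]{Lab} (quasi-connected groups, characteristic $0$),
and Gonz\'alez-Avil\'es \cite{GA} (connected groups, flat cohomology).

\subsection*{Quasi-connected reductive groups}
A reductive group $G$ is {\em quasi-connected} if $Z(G)$ is of multiplicative type
and $G(\kbar)=Z(G)(\kbar)\cdot G^\sss(\kbar)$.
For smooth groups this agrees with the original definition of Labesse; see \cite[Section 2]{BGR}.
Each maximal $k$-torus $S\subseteq G^\ssc$ then determines a {\em principal quasi-torus}
$T=\cZ_G(\rho(S))$, the centralizer of $\rho(S)$.
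The group $T$ is commutative, so the hyper-cohomology $H^1(k,S\to T)$
of the complex in degrees $-1$ and $0$ is an abelian group. Inclusion gives a map
\[ j_T\colon H^1(k,S\to T)\to H^1_\crr(k,G).\]
A homomorphism $\vk\colon G_1\to G_2$ of quasi-connected reductive groups is {\em principal}
if $\vk(T_1)\subseteq T_2$ for some principal quasi-tori $T_i\subseteq G_i$.

\begin{theorem}\label{t:group}
Let $G$ be a quasi-connected reductive group over any field $k$.
There is a unique abelian group structure on $H^1_\crr(k,G)$
for which all the maps $j_T$ are isomorphisms.
Principal homomorphisms induce homomorphisms of these groups.
\end{theorem}

This is \cite[Corollary 1.7 and Theorem 1.9]{BK}, and the group law is the same as there
(Remark \ref{r:same}). Since $\crr^1$ is natural in $G$, the two theorems give:

\begin{corollary}[{cf.\ \cite[Corollary 1.8]{BK}}]\label{c:main}
Let $k$ be as in Theorem \ref{t:crossing}(ii), for example any local or global field of positive characteristic.
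Then $G\mapsto H^1(k,G)$ is canonically a functor from quasi-connected reductive $k$-groups
and principal homomorphisms to abelian groups.
\end{corollary}

\subsection*{Functoriality of the braiding}
A {\em $t$-extension} of a quasi-connected reductive group $G$ is an extension $H\to G$ by a torus,
with $H$ quasi-connected reductive and $H^\sss$ simply connected.
{\em Deligne's braiding} \cite[\S2.0.2]{Del} is the morphism $G\times G\to G^\ssc$ given on $\kbar$-points by
\begin{equation}\label{e:braiding}
\{z\rho(a),\,z'\rho(a')\}=[a,a']\qquad\text{for }z,z'\in Z(G)(\kbar),\ \ a,a'\in G^\ssc(\kbar).
\end{equation}
The proofs of the results above use neither notion, but our method also gives the following.

\begin{theorem}[{cf.\ \cite[Theorems 1.10 and 1.6]{BK}}]\label{t:text}
A principal homomorphism $G_1\to G_2$ lifts to a homomorphism between $t$-extensions of $G_1$ and $G_2$,
and it preserves Deligne's braiding.
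\end{theorem}

\subsection*{Idea of proof}
In \cite{BK} the group law is built from the braiding by long cocycle calculations,
and is compared with $H^1(k,S\to T)$ afterwards.
We define the law by means of $j_T$. Functoriality is then immediate,
and independence of $T$ is one short calculation.
The bijectivity of $j_T$ and Theorem \ref{t:text} both come from the exact sequence of smooth groups
\[1\to S\to G^\ssc\rtimes T\to G\to 1.\]
Sequences of this shape are well known for connected groups;
they underlie the standard construction of \cite[\S1.4]{CGP}.

For Theorem \ref{t:crossing}(i), we note that whether a class lies in the image of $\crr^1$
depends only on data attached to $G^\ssc$.
A pinning turns these data into a cocycle for a quasi-split adjoint group.
This is a cocycle form of Douai's observation that a reductive band is represented by a quasi-split group;
see \cite[Proposition V.3.2]{Dou} and \cite[Proposition 3.1]{Bor93}.
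The adjoint case is quoted in \cite{BK}, as the surjectivity of a coboundary map
(see \cite[Lemma 5.7]{Bor93} and \cite[Theorem A]{Tha}).
We prove it, by the classical method of Kneser and Harder of prescribing a torus at finitely many places;
no novelty is claimed for that step.

No result of \cite{BK} is used in the proofs.
Beyond the structure theory of reductive groups and basic Galois cohomology,
we quote only Facts \ref{f:arith} and \ref{f:H1}, on which the proof in \cite{BK} also rests,
directly or through its references.

\subsection*{Plan of the paper}
Section \ref{s:cocycles} recalls the cocycles.
Section \ref{s:tori} proves Theorem \ref{t:group}.
Section \ref{s:adjoint} treats quasi-split adjoint groups,
and Section \ref{s:crossing} deduces Theorem \ref{t:crossing}.
Section \ref{s:text} proves Theorem \ref{t:text}.

\section{Cocycles for the crossed module of a reductive group}\label{s:cocycles}

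Let $G$ be a reductive $k$-group. From now on we write $A=G^\ssc$.
A homomorphism of semisimple groups over a field has exactly one lift
to the universal coverings \cite[Proposition 2.24]{BoT}.
Lifting the conjugation action on $G^\sss$ gives an action $\theta$ of $G$ on $A$, written ${}^ga=\theta(g)(a)$;
it is algebraic because $G^0$ acts through the adjoint group $A^\ad$. By uniqueness of lifts,
\[\theta(\rho(a))=\inn(a),\qquad \rho({}^ga)=g\rho(a)g^{-1},\]
and every $\vk\colon G_1\to G_2$ induces $\vk^\ssc\colon A_1\to A_2$ compatible with $\rho$ and $\theta$.

In calculations with cocycles, elements of groups are $k_s$-points,
and all maps on $\Gamma$ or $\Gamma\times\Gamma$ are locally constant.
We recall the definitions of \cite[Section 3.3]{Bor98}.
To a map $\psi\colon\Gamma\to G$ we attach the semilinear automorphisms
\[ f_\sigma=\theta(\psi_\sigma)\cdot\sigma\in\Aut(A_{k_s})\rtimes\Gamma,
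\qquad f_\sigma(a)={}^{\psi_\sigma}({}^\sigma a).\]
A {\em cocycle} is a pair of maps $u\colon\Gamma\times\Gamma\to A$ and $\psi\colon\Gamma\to G$ such that
\begin{equation}\label{e:cocycle}
\psi_{\sigma\tau}=\rho(u_{\sigma,\tau})\,\psi_\sigma\,{}^\sigma\psi_\tau,\qquad
u_{\sigma,\tau\upsilon}\,f_\sigma(u_{\tau,\upsilon})=u_{\sigma\tau,\upsilon}\,u_{\sigma,\tau}.
\end{equation}
The first condition implies
\begin{equation}\label{e:f}
f_{\sigma\tau}=\inn(u_{\sigma,\tau})\,f_\sigma f_\tau .
\end{equation}
For $w\colon\Gamma\to A$ and $g\in G$, set
\begin{equation}\label{e:action}
u^w_{\sigma,\tau}=w_{\sigma\tau}\,u_{\sigma,\tau}\,f_\sigma(w_\tau)^{-1}w_\sigma^{-1},\qquad
(u,\psi)*(w,g)=\big({}^{g^{-1}}(u^w),\ \sigma\mapsto g^{-1}\rho(w_\sigma)\,\psi_\sigma\,{}^\sigma g\big).
\end{equation}
The cocycles $(u,\psi)*(w,g)$ form the class $[u,\psi]$.
The set of classes is $H^1_\crr(k,G)$, and $\crr^1[\psi]=[1,\psi]$.

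\begin{lemma}\label{l:basic}
Let $(u,\psi)$ be a cocycle.
\begin{enumerate}
\item[\rm(i)] The class $[u,\psi]$ is in the image of $\crr^1$ if and only if $u^w=1$ for some $w$.
\item[\rm(ii)] For $a\in A$ we have $(u,\psi)*(w,\rho(a)g)=(u,\psi)*(w',g)$,
where $w'_\sigma=a^{-1}w_\sigma f_\sigma(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) holds because $(1,\psi')$ is a cocycle exactly when $\psi'\in Z^1(k,G)$.
In (ii), the second components agree because $\rho(f_\sigma(a))\,\psi_\sigma=\psi_\sigma\,{}^\sigma\rho(a)$.
By \eqref{e:f} we have $f_{\sigma\tau}(a)\,u_{\sigma,\tau}=u_{\sigma,\tau}\,f_\sigma f_\tau(a)$.
Hence $u^{w'}=a^{-1}u^w a$, and the first components agree too.
\end{proof}

\section{The group structure via principal quasi-tori}\label{s:tori}

In this section $k$ is arbitrary, $G$ is quasi-connected reductive,
$S\subseteq A$ is a maximal $k$-torus, and $T=\cZ_G(\rho(S))$.

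\begin{lemma}\label{l:T}
The group $T$ is smooth of multiplicative type, it acts trivially on $S$, and $\rho^{-1}(T)=S$.
The homomorphism $p(a,t)=\rho(a)t$ fits into an exact sequence
\begin{equation}\label{e:key}
1\to S\to A\rtimes T\xrightarrow{\ p\ } G\to 1,
\end{equation}
and $G(k_s)=\rho(A(k_s))\cdot T(k_s)$.
\end{lemma}

\begin{proof}
The centralizer of a torus in a smooth group is smooth \cite[Proposition A.8.10]{CGP}.
The maximal torus $\rho(S)$ of $G^\sss$ is its own centralizer in $G^\sss$,
and its preimage under the central isogeny $A\to G^\sss$ is $S$. Thus $\rho^{-1}(T)=S$.
Since $Z(G)\subseteq T$ and $G(\kbar)=Z(G)(\kbar)\cdot\rho(A(\kbar))$, we obtain
\begin{equation}\label{e:T}
T(\kbar)=Z(G)(\kbar)\cdot\rho(S(\kbar)).
\end{equation}
So the smooth group $T$ is a quotient of $Z(G)\times S$, hence of multiplicative type.
It acts trivially on $S$ because $Z(G)(\kbar)$ acts trivially on $G^\sss_\kbar$, and therefore on $A_\kbar$.

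The homomorphism $p$ is surjective on $\kbar$-points, and its kernel is the torus $\{(s,\rho(s)^{-1}):s\in S\}$.
Its fibers over $k_s$-points are thus smooth and non-empty, so they have $k_s$-points.
\end{proof}

Restricting \eqref{e:cocycle} and \eqref{e:action} to elements of $S$ and $T$
gives the usual description of $H^1(k,S\to T)$, with the group law given by pointwise multiplication.
The next proposition is an instance of invariance under quasi-isomorphisms \cite[Theorem 3.3]{Bor26};
we check it directly.

\begin{proposition}\label{p:bij}
The map $j_T$ is bijective.
\end{proposition}

\begin{proof}
Given a cocycle $(u,\psi)$, use Lemma \ref{l:T} to choose $w$ with $\rho(w_\sigma)\psi_\sigma\in T$ for all $\sigma$.
Then $(u,\psi)*(w,1)$ has its second component in $T$.
By \eqref{e:cocycle} its first component lies in $\rho^{-1}(T)=S$. So $j_T$ is surjective.

Suppose that $(u,\psi)$ and $(u',\psi')=(u,\psi)*(w,g)$ both have values in $(S,T)$.
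By Lemmas \ref{l:T} and \ref{l:basic}(ii) we may assume that $g\in T$.
Then $\rho(w_\sigma)=g\,\psi'_\sigma\,{}^\sigma g^{-1}\psi_\sigma^{-1}\in T$, so $w$ has values in $S$.
Thus $j_T$ is injective.
\end{proof}

\begin{proposition}\label{p:indep}
For any other principal quasi-torus $T'=\cZ_G(\rho(S'))$, the map $j_{T'}^{-1}\circ j_T$ is a homomorphism.
\end{proposition}

\begin{proof}
Choose $a\in A(k_s)$ with $a^{-1}Sa=S'$, and set $n_\sigma=a\cdot{}^\sigma a^{-1}$.
Then $n_{\sigma\tau}=n_\sigma\,{}^\sigma n_\tau$.
As $S$ and $S'$ are defined over $k$, the element $n_\sigma$ normalizes $S$, and so $\rho(n_\sigma)$ normalizes $T$.
Hence for $t\in T$ the element
\[c_\sigma(t)={}^t n_\sigma\cdot n_\sigma^{-1}\]
lies in $\rho^{-1}(T)=S$. Since $c_\sigma(tt')={}^tc_\sigma(t')\,c_\sigma(t)=c_\sigma(t')\,c_\sigma(t)$,
the map $c_\sigma\colon T\to S$ is a homomorphism.

Let $(u,\psi)$ be a cocycle with values in $(S,T)$, and take $w_\sigma={}^{\psi_\sigma}n_\sigma$.
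By \eqref{e:cocycle} and the definition of $f_\sigma$,
\[w_{\sigma\tau}\,u_{\sigma,\tau}=u_{\sigma,\tau}\cdot{}^{\psi_\sigma\,{}^\sigma\psi_\tau}(n_\sigma\,{}^\sigma n_\tau),
\qquad f_\sigma(w_\tau)={}^{\psi_\sigma\,{}^\sigma\psi_\tau}({}^\sigma n_\tau).\]
So $u^w_{\sigma,\tau}=u_{\sigma,\tau}\cdot{}^{\psi_\sigma}c_\sigma({}^\sigma\psi_\tau)
=u_{\sigma,\tau}\,c_\sigma({}^\sigma\psi_\tau)$, and $(u,\psi)*(w,\rho(a))$ is the cocycle
\[u'_{\sigma,\tau}=a^{-1}\,u_{\sigma,\tau}\,c_\sigma({}^\sigma\psi_\tau)\,a,\qquad
\psi'_\sigma=\rho(a)^{-1}\,\psi_\sigma\,\rho(a).\]
It has values in $(S',T')$ and depends multiplicatively on $(u,\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:group}]
Transport the group law along the bijection $j_T$. By Proposition \ref{p:indep} the result does not depend on $T$.
If $\vk(T_1)\subseteq T_2$, then $\vk^\ssc(S_1)\subseteq\rho_2^{-1}(T_2)=S_2$.
So $\vk$ gives a morphism of complexes $(S_1\to T_1)\to(S_2\to T_2)$.
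Under $j_{T_1}$ and $j_{T_2}$, the resulting homomorphism on $H^1$ is the map
$H^1_\crr(k,G_1)\to H^1_\crr(k,G_2)$ induced by $\vk$.
\end{proof}

\begin{remark}\label{r:same}
The product of cocycles used in \cite[Lemma B.3]{BK}, following Noohi \cite{Noo}, is
\[(u,\psi)\cdot(u',\psi')=\big(u_{\sigma,\tau}\cdot{}^{\psi_\sigma\,{}^\sigma\psi_\tau}u'_{\sigma,\tau}
\cdot{}^{\psi_\sigma}\{{}^\sigma\psi_\tau,\psi'_\sigma\},\ \psi_\sigma\psi'_\sigma\big).\]
The braiding is trivial on $T\times T$ by \eqref{e:braiding} and \eqref{e:T}.
So on cocycles with values in $(S,T)$ this is the pointwise product, and the two group laws coincide.
\end{remark}

\begin{remark}
For completeness we recall from \cite[Section 7]{BK} why principal homomorphisms are closed under composition.
Let $\vk(T_1)\subseteq T_2$, and let $T_1'$ be any principal quasi-torus of $G_1$.
The centralizer of $\vk(T_1')$ in $G_2^\sss$ is smooth, and over $k_s$ it is conjugate to that of $\vk(T_1)$,
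so it has the same rank as $G_2^\sss$.
Any maximal $k$-torus of it defines a principal quasi-torus of $G_2$ containing $\vk(T_1')$.
\end{remark}

\section{Quasi-split adjoint groups over local and global fields}\label{s:adjoint}

For a global field $k$ and a $\Gamma$-module $M$, write $\ker^i(k,M)$
for the kernel of $H^i(k,M)\to\prod_vH^i(k_v,M)$.
The following facts hold in every characteristic.

\begin{fact}\label{f:arith}
Let $A$ be a semisimple $k$-group, and let $S$ be a $k$-torus with character group $X$.
\begin{enumerate}
\item[\rm(a)] If $k$ is a non-archimedean local field, then $A$ has an anisotropic maximal torus;
see \cite[Theorem 6.21]{PR} and \cite[\S2.4]{DeB}.
\item[\rm(b)] If $k$ is a non-archimedean local field, then $H^2(k,S)$ is dual to the profinite completion of $X^\Gamma$.
If $k$ is global, then $\ker^2(k,S)$ is dual to $\ker^1(k,X)$.
See \cite[Chapter I, \S2 and Theorem 4.20]{Mil}.
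\item[\rm(c)] The variety of maximal tori of $A$ is smooth and $k$-rational;
see \cite[Expos\'e XIV, Theorem 6.1]{SGA3}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{l:local}
A simply connected semisimple group $A$ over a local field $k$ has a maximal torus $S$ with $H^2(k,S)=0$.
If $k$ is non-archimedean, $S$ can be taken anisotropic.
\end{lemma}

\begin{proof}
The non-archimedean case follows from Fact \ref{f:arith}(a,b), and the case $k=\C$ is trivial.
The case $k=\R$ is \cite[Lemma 10.4]{Kot}; here is an argument.
Let $C\subseteq A$ be an anisotropic torus of largest dimension.
Every non-trivial semisimple $\R$-group contains a non-trivial anisotropic torus,
so the derived group of $S=\cZ_A(C)$ is trivial.
Thus $S$ is a maximal torus, and some cocharacter $\lambda$ of $C_\C$ is orthogonal to no root.
Complex conjugation $\gamma$ sends $\lambda$ to $-\lambda$.
Hence $-\gamma$ permutes the simple coroots defined by $\lambda$, which form a basis of the cocharacter group of $S$.
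So $S$ is a product of copies of ${\rm U}_1$ and $R_{\C/\R}\Gm$, and both have trivial $H^2$.
\end{proof}

\begin{proposition}\label{p:adjoint}
For a quasi-split adjoint semisimple group $G$ over a local or global field $k$, the map $\crr^1$ is surjective.
\end{proposition}

\begin{proof}
Let $\xi\in H^1_\crr(k,G)$. For each maximal torus $S\subseteq A$, with $T=\rho(S)$,
Proposition \ref{p:bij} turns the hyper-cohomology sequence of $S\to T$ into an exact sequence
\begin{equation}\label{e:obstruction}
H^1(k,T)\to H^1_\crr(k,G)\xrightarrow{\ o_S\ }H^2(k,S),
\end{equation}
compatible with localization. The first arrow factors through $\crr^1$.
It therefore suffices to find $S$ with $o_S(\xi)=0$.
For local $k$, Lemma \ref{l:local} provides it.

Let $k$ be global. First take a maximal torus $S_0$ of a Borel $k$-subgroup of $A$, and set $T_0=\rho(S_0)$.
The group $\Gamma$ permutes the simple coroots and the simple roots,
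so $S_0$ and $T_0$ are products of tori $R_{L/k}\Gm$.
Thus $H^1(k_v,T_0)=0$ for all $v$, and $o_{S_0}(\xi)$ is a finite family of Brauer classes,
which vanishes at almost all $v$.
By \eqref{e:obstruction} over $k_v$, the localization $\xi_v$ is trivial outside a finite set of places $\Sigma$.
Enlarge $\Sigma$ to contain a non-archimedean place $v_0$.

For $v\in\Sigma$ choose $S_v\subseteq A_{k_v}$ as in Lemma \ref{l:local}, with $S_{v_0}$ anisotropic.
The variety of maximal tori satisfies weak approximation by Fact \ref{f:arith}(c).
The $A(k_v)$-orbits on its $k_v$-points are open, because the orbit maps are smooth.
So some maximal $k$-torus $S\subseteq A$ is $A(k_v)$-conjugate to $S_v$ for all $v\in\Sigma$.
The class $o_S(\xi)$ vanishes at $v\in\Sigma$ because $H^2(k_v,S)=0$,
and at $v\notin\Sigma$ because $\xi_v$ is trivial. Hence it lies in $\ker^2(k,S)$.

Finally, the character group $X$ of $S$ has no non-zero invariants under the decomposition group $\Gamma_{v_0}$.
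The sequence $0\to X\to X\otimes\Q\to X\otimes\Q/\Z\to0$ then identifies the restriction map
$H^1(k,X)\to H^1(k_{v_0},X)$ with the inclusion
$(X\otimes\Q/\Z)^\Gamma\subseteq(X\otimes\Q/\Z)^{\Gamma_{v_0}}$.
So $\ker^1(k,X)=0$, and Fact \ref{f:arith}(b) gives $o_S(\xi)=0$.
\end{proof}

\section{The crossing map for a non-connected reductive group}\label{s:crossing}

In this section $G$ is an arbitrary reductive $k$-group.

\begin{proof}[Proof of Theorem \ref{t:crossing}(i)]
Let $(u,\psi)$ be a cocycle. Fix a pinning $P$ of $A_{k_s}$.
The group $\Aut(A_{k_s})\rtimes\Gamma$ acts on the set of pinnings,
and its normal subgroup $A^\ad(k_s)$ acts simply transitively \cite[Expos\'e XXIV, \S1]{SGA3}.
So there is a unique factorization
\[f_\sigma=c_\sigma f^*_\sigma\qquad\text{with } c_\sigma\in A^\ad(k_s)\text{ and } f^*_\sigma(P)=P.\]
The map $c$ is locally constant, because $\psi$ is and $P$ is defined over a finite extension.
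By \eqref{e:f}, the elements $f^*_{\sigma\tau}$ and $f^*_\sigma f^*_\tau$ differ by an element of $A^\ad(k_s)$.
Both fix $P$, so they are equal.
Thus $f^*$ is the Galois action of a $k$-form $A^*$ of $A_{k_s}$,
namely the twist of $A$ by the cocycle $c_\sigma^{-1}\theta(\psi_\sigma)$.
This form is quasi-split since $f^*$ fixes $P$. Let $G^*$ be its adjoint group.

Now $(u,c)$ is a cocycle for the crossed module $A^*\to G^*$.
Indeed, the semilinear automorphisms attached to $c$ are $c_\sigma f^*_\sigma=f_\sigma$,
so the second condition in \eqref{e:cocycle} is unchanged, and the first one is \eqref{e:f}.
By Proposition \ref{p:adjoint} and Lemma \ref{l:basic}(i) for $G^*$, there is a map $w$ with $u^w=1$.
This equation involves only $u$ and $f$.
By Lemma \ref{l:basic}(i) for $G$, the class $[u,\psi]$ is in the image of $\crr^1$.
\end{proof}

Injectivity is the usual twisting argument.
It needs the special case $G=G^\ssc$ of Theorem \ref{t:crossing}(ii), which is classical.

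\begin{fact}[Kneser, Bruhat--Tits, Harder, Chernousov]\label{f:H1}
If $k$ is a non-archimedean local field or a global field without real places,
then $H^1(k,A)=1$ for every simply connected semisimple $k$-group $A$.
See \cite[Theorems 6.4 and 6.6]{PR}, \cite[Th\'eor\`eme 4.7]{BrT}, and \cite[Satz A]{Har}.
\end{fact}

\begin{proof}[Proof of Theorem \ref{t:crossing}(ii)]
Suppose that $(1,\psi')=(1,\psi)*(w,g)$.
Then $w_{\sigma\tau}=w_\sigma f_\sigma(w_\tau)$, so $w$ is a $1$-cocycle in the twist of $A$ by $\psi$.
By Fact \ref{f:H1}, we have $w_\sigma=a\,f_\sigma(a)^{-1}$ for some $a\in A$.
Lemma \ref{l:basic}(ii) gives $(1,\psi')=(1,\psi)*(1,\rho(a)^{-1}g)$, so $[\psi']=[\psi]$ in $H^1(k,G)$.
\end{proof}

\begin{remark}
In \cite[Theorem 6.1]{BK}, surjectivity is stated for $Z(A)$ \'etale over any field of Galois--Douai type.
Over such a field $\delta\colon H^1(k,G^*)\to H^2(k,Z(A^*))$ is surjective by definition,
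and this can replace Proposition \ref{p:adjoint} in the proof above.
Indeed, $A^*(k_s)\to G^*(k_s)$ is then onto, so every class in $H^1_\crr(k,G^*)$ has the form $[z,1]$
with $z\in Z^2(k,Z(A^*))$, and $[z,1]$ depends only on the class of $z$.
If $\tilde c$ lifts $c\in Z^1(k,G^*)$, then $(1,c)*(\tilde c^{-1},1)=(z,1)$, where
$z_{\sigma,\tau}=\tilde c_{\sigma\tau}^{-1}\,\tilde c_\sigma\,{}^\sigma\tilde c_\tau$ represents $\delta[c]$.
\end{remark}

\section{An explicit \texorpdfstring{$t$}{t}-extension of a principal homomorphism}\label{s:text}

\begin{proof}[Proof of Theorem \ref{t:text}]
We first check that \eqref{e:key} is a $t$-extension.
The group $H=A\rtimes T$ is smooth, $H^0=A\rtimes T^0$ is reductive, and $H^\sss=A$.
Its center lies in $\cZ_H(S)=S\times T$, so it is of multiplicative type.
The $\kbar$-points $(1,z)$ with $z\in Z(G)$, and $(s^{-1},\rho(s))$ with $s\in S$,
commute with both $A$ and $T$.
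By \eqref{e:T} they generate $H(\kbar)$ together with $A(\kbar)$. Hence $H$ is quasi-connected.

If $\vk(T_1)\subseteq T_2$, then
\[\lambda\colon A_1\rtimes T_1\to A_2\rtimes T_2,\qquad (a,t)\mapsto(\vk^\ssc(a),\vk(t)),\]
is a homomorphism lifting $\vk$. This proves the first assertion.

Every $h\in H(\kbar)$ is a central element times an element of $A(\kbar)$,
and $p$ sends central elements to central elements.
So \eqref{e:braiding} gives $\{p(h),p(h')\}=[h,h']$.
Since $\lambda$ preserves commutators, we obtain
$\{\vk(g),\vk(g')\}=\vk^\ssc(\{g,g'\})$ for all $g,g'\in G_1(\kbar)$.
As $G_1\times G_1$ is smooth, this is an equality of morphisms,
and so it holds for points in every $k$-algebra.
\end{proof}

\end{document}
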